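\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}

\begin{document}

\title{A short proof of the intermittency front bounds for the stochastic heat equation with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Huang and Nualart estimated the speed at which high peaks spread in the parabolic Anderson model on $\RR^d$ when the noise is correlated in time and in space. We prove their upper bound in full generality, with half the constant, by integrating out the Brownian motions in the moment formula one at a time. Each step is a geometric series, and neither chaos estimates nor hypercontractivity are needed. We derive the lower bound from Jensen's inequality, without small ball estimates, and correct its constant.
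\end{abstract}

\section{Introduction}

Let $u$ solve the parabolic Anderson equation
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+\lambda u\diamond\dot W,\qquad t>0,\ x\in\RR^d .
\end{equation}
Here $\lambda>0$, the symbol $\diamond$ is the Wick product, and $\dot W$ is a centered Gaussian noise with formal covariance
\[
\EE\big[\dot W_{t,x}\dot W_{s,y}\big]=\gamma(s-t)\Lambda(x-y).
\]
When the initial datum $u_0\ge0$ has compact support, the moment $\EE u^p(t,x)$ may be exponentially large near the origin, while it is exponentially small far away. The border between the two regions is called the intermittency front.

Conus and Khoshnevisan \cite{CK} showed that this front advances linearly for space-time white noise on the line, and Chen and Dalang \cite{CD} computed its speed for $p=2$. Noises that are white in time only were treated in \cite{ChK,HLN1}. With correlation in time the front may accelerate. The main theorem of Hu, Huang and Nualart \cite[Theorem 3.1]{HHN} says that, for general $\gamma$ and $\Lambda$, it lies asymptotically within distance $t\theta_t$ of the origin, for an explicit function $\theta_t$. A companion result \cite[Theorem 3.4]{HHN} bounds it from below when $\Lambda$ dominates a Riesz kernel near zero. (Numbering and constants refer to the arXiv version of \cite{HHN}.) For covariances with exact scaling, Huang, L\^e and Nualart \cite{HLN2} obtained finer bounds by large deviations.

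The proof of the upper bound in \cite{HHN} starts from the moment formula of \cite{HHNT}. It passes to an auxiliary stochastic equation, expands its solution in Wiener chaos, applies hypercontractivity, and controls the Fourier transforms of the kernels through a lemma on integrals over simplices. The closest later work is that of Balan and Chen \cite{BC}. They bound $\|u(t,x)\|_p$ by the heat flow of $|u_0|$ times a function of $t$, which is an estimate of the same type as \eqref{key} below. Their proof also rests on the chaos kernels and hypercontractivity. L\^e \cite{Le} turns hypercontractivity into a comparison between moments, after which the second moment remains to be estimated. Chaos expansions are also the source of the upper bounds in the recent paper \cite{BCCK}.

Our proof stays inside the moment formula, which involves $p$ interacting Brownian motions. If the first $j-1$ paths are frozen, the $j$th one moves in a potential that is a mixture of translates of $\Lambda$. Khas'minskii's classical argument \cite{Kha} bounds the resulting exponential moment in terms of the total mass of the mixture, wherever the translates are placed. We can therefore remove the paths one after another. The same uniformity lets us add a drift, which gives the decay in $x$. The factor $p-1$, previously supplied by hypercontractivity, now simply counts the other paths. A similar domination of a moving source by a source at rest is used for catalytic media in \cite{GdH}. The whole argument consists of the proofs of Theorem \ref{upper} and Lemma \ref{one}.

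For the lower bound we replace the Brownian motions by Ornstein--Uhlenbeck processes and apply Jensen's inequality. This is the variational method of Feynman \cite{Fey}; see also \cite{BD}. As in \cite{HHN}, the paths first stay together and then travel. We do not recover the constant printed in \cite[Theorem 3.4]{HHN}, because that constant is false in general (Proposition \ref{counter}). Our bound is better than the one given by the argument of \cite{HHN} once it is repaired, and we also obtain the printed bound multiplied by $1/2$.

Section 2 fixes the notation and recalls the moment formula, the only result on equation \eqref{SHE} that we use. Section 3 proves the upper and lower bounds, and then specializes them to Riesz kernels and to spatial white noise.

\section{Preliminaries}

The functions $\gamma$ on $\RR$ and $\Lambda$ on $\RR^d$ are nonzero, nonnegative, even, locally integrable and nonnegative definite. The Fourier transform of $\Lambda$, with the convention $\mathcal F f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$, is a tempered measure $\mu$. Dirac covariances are covered in Remark \ref{dirac}. Dalang's condition is in force throughout.

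\begin{hypothesis}\label{dalang}
We have $\displaystyle\int_{\RR^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty$.
\end{hypothesis}

Write $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Fourier inversion gives, for all $r>0$ and $y\in\RR^d$,
\begin{equation}\label{h}
(g_r*\Lambda)(y)=\frac1{(2\pi)^d}\int_{\RR^d}e^{i\xi\cdot y-r|\xi|^2/2}\mu(d\xi)\le (g_r*\Lambda)(0)=:h(r).
\end{equation}
For $\sigma>0$ we put
\begin{equation}\label{Ups}
\Upsilon(\sigma):=\int_0^\infty e^{-\sigma^2r/2}h(r)\,dr=\frac2{(2\pi)^d}\int_{\RR^d}\frac{\mu(d\xi)}{\sigma^2+|\xi|^2}.
\end{equation}
By Hypothesis \ref{dalang}, this is finite and tends to zero as $\sigma\to\infty$.

The datum $u_0$ is always continuous, bounded and nonnegative. A solution of \eqref{SHE} is an adapted, square integrable field satisfying
\[
u(t,x)=(g_t*u_0)(x)+\lambda\int_0^t\int_{\RR^d}g_{t-s}(x-y)u(s,y)\,\delta W_{s,y},
\]
where the integral is that of Skorohod. For two continuous paths $f,f'$ in $\RR^d$, let
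\[
Q_t(f,f')=\int_0^t\int_0^t\gamma(s-r)\Lambda(f_s-f'_r)\,ds\,dr .
\]
We quote \cite[Theorems 3.2 and 3.6]{HHNT}. The identity below is also the starting point of \cite{HHN}; the problem is to estimate its right-hand side.

\begin{theorem}
Under Hypothesis \ref{dalang}, equation \eqref{SHE} has a unique solution. For every integer $p\ge2$,
\begin{equation}\label{FK}
\EE u^p(t,x)=\EE\Big[\prod_{j=1}^pu_0(x+B^j_t)\,\exp\Big(\lambda^2\sum_{1\le i<j\le p}Q_t(B^i,B^j)\Big)\Big],
\end{equation}
where $B^1,\dots,B^p$ are independent standard Brownian motions in $\RR^d$.
\end{theorem}

\section{Main results}

Fix an integer $p\ge2$. We keep the notation of \cite{HHN}:
\[
\Gamma_t=\int_0^t\gamma(s)ds,\qquad C_N=\int_{|\xi|>N}\frac{\mu(d\xi)}{|\xi|^2},\qquad D_N=\mu\{|\xi|\le N\},
\]
\begin{equation}\label{theta}
N_t=\inf\Big\{N\ge0:\ C_N\le\frac{(2\pi)^d}{32(p-1)\lambda^2\Gamma_t}\Big\},\qquad \theta_t=\sqrt{D_{N_t}/C_{N_t}} .
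\end{equation}
The infimum is attained, by monotone convergence. Since $\Gamma_t$ is nondecreasing, so are $N_t$ and $\theta_t$. Whenever $\theta_t$ appears, it is understood that $0<\theta_t<\infty$; the index below is defined only if this holds for large $t$.

The following is \cite[Theorem 3.1]{HHN}, with $1/2$ in place of $1$.

\begin{theorem}\label{upper}
If $u_0$ vanishes outside the ball $\{|x|\le M\}$, then
\[
\bar\nu(p):=\inf\Big\{\varrho>0:\ \limsup_{t\to\infty}\frac1{t\theta_t^2}\sup_{|x|\ge\varrho t\theta_t}\log\EE u^p(t,x)<0\Big\}\le\frac12 .
\]
\end{theorem}

\begin{proof}
Fix $t$ and set $a=2(p-1)\lambda^2\Gamma_t$. Formula \eqref{FK} reads
\[
\EE u^p(t,x)=\EE\prod_{j=1}^p\Big[u_0(x+B^j_t)\,e^{\int_0^tV_j(s,B^j_s)ds}\Big],\qquad
V_j(s,y)=\lambda^2\sum_{i=1}^{j-1}\int_0^t\gamma(s-r)\Lambda(y-B^i_r)\,dr .
\]
For $s\le t$, the function $V_j(s,\cdot)$ is a mixture of translates of $\Lambda$ with total mass at most $a$. By \eqref{h}, we thus have $g_r*V_j(s,\cdot)\le a\,h(r)$ for every realization of $B^1,\dots,B^{j-1}$.

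Only the last factor involves $B^p$. Lemma \ref{one} below bounds its expectation given $B^1,\dots,B^{p-1}$ by a deterministic constant. We repeat this with $B^{p-1},\dots,B^1$ and obtain
\begin{equation}\label{key}
\big(\EE u^p(t,x)\big)^{1/p}\le\frac{\|u_0\|_\infty}{1-a\Upsilon(\sigma)}\exp\Big(\frac{\sigma^2t}2-\frac{(|x|-M)_+^2}{2t}\Big)
\qquad\text{whenever } a\Upsilon(\sigma)<1 .
\end{equation}
Take $\sigma=\theta_t/2$. Splitting the integral \eqref{Ups} at $|\xi|=N_t$ and using \eqref{theta}, we find
\[
a\Upsilon(\sigma)\le\frac{2a}{(2\pi)^d}\Big(\frac{4D_{N_t}}{\theta_t^2}+C_{N_t}\Big)=\frac{10\,a\,C_{N_t}}{(2\pi)^d}\le\frac58 .
\]
As $\theta_t$ is nondecreasing, both $t\theta_t$ and $t\theta_t^2$ tend to infinity. By \eqref{key}, the upper limit in the statement is at most $\frac p2(\frac14-\varrho^2)$, which is negative for $\varrho>\frac12$.
\end{proof}

If we use \eqref{one1} in place of \eqref{one2}, the same proof gives \cite[Corollary 3.2]{HHN} with explicit constants.

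\begin{corollary}
Without any assumption on the support of $u_0$,
\[
\EE u^p(t,x)\le\big(\tfrac83\|u_0\|_\infty\big)^p\exp\big(pt\theta_t^2/8\big).
\]
\end{corollary}

It remains to prove the estimate for a single standard Brownian motion $B$.

\begin{lemma}\label{one}
Let $V:[0,t]\times\RR^d\to[0,\infty]$ be a Borel function such that $g_r*V(s,\cdot)\le a\,h(r)$ on $\RR^d$ for all $s\le t$ and $r>0$. If $a\Upsilon(\sigma)<1$, then
\begin{equation}\label{one1}
\EE\, e^{\int_0^tV(s,B_s)ds}\le\frac{e^{\sigma^2t/2}}{1-a\Upsilon(\sigma)} .
\end{equation}
If in addition $u_0$ vanishes outside $\{|x|\le M\}$, then
\begin{equation}\label{one2}
\EE\Big[u_0(x+B_t)\,e^{\int_0^tV(s,B_s)ds}\Big]\le\frac{\|u_0\|_\infty}{1-a\Upsilon(\sigma)}\exp\Big(\frac{\sigma^2t}2-\frac{(|x|-M)_+^2}{2t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Expand the exponential and apply the Markov property. With $s_0=0$,
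\[
\EE\, e^{\int_0^tV(s,B_s)ds}=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}\EE\prod_{k=1}^nV(s_k,B_{s_k})\,ds
\le\sum_{n\ge0}a^n\int_{0<s_1<\dots<s_n<t}\prod_{k=1}^nh(s_k-s_{k-1})\,ds .
\]
On the domain of integration, $1\le e^{\sigma^2t/2}\prod_ke^{-\sigma^2(s_k-s_{k-1})/2}$. Insert this factor and let each increment range over $(0,\infty)$. The $n$th term is then at most $e^{\sigma^2t/2}(a\Upsilon(\sigma))^n$, which proves \eqref{one1}.

For any $v\in\RR^d$ we have $u_0(y)\le\|u_0\|_\infty e^{M|v|-v\cdot y}$. By the Cameron--Martin formula, the left-hand side of \eqref{one2} is therefore at most
\[
\|u_0\|_\infty\, e^{M|v|-v\cdot x+t|v|^2/2}\ \EE\, e^{\int_0^tV(s,B_s-sv)ds}.
\]
The potential $V(s,y-sv)$ satisfies the same hypothesis as $V$, so \eqref{one1} applies to it. Now choose $v$ in the direction of $x$, with $|v|=(|x|-M)_+/t$.
\end{proof}

We turn to the lower bound. Put $c_\beta=(1-\frac\beta2)(\frac\beta2)^{\beta/(2-\beta)}$ for $0<\beta<2$, and $c_0=1$.

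\begin{theorem}\label{lower}
Suppose that $u_0$ is bounded below by a positive constant on a ball $\{|x|\le M\}$, that $\Gamma_t\to\infty$, and that
\[
\Lambda(x)\ge C_\Lambda|x|^{-\beta}\qquad\text{for }0<|x|\le R,
\]
where $M,C_\Lambda,R>0$ and $0\le\beta<2\wedge d$. Let $\delta\in(0,1)$ and $\eta_t=\Gamma_{\delta^2t}^{1/(2-\beta)}$. Then
\[
\underline\nu(p):=\sup\Big\{\varrho>0:\ \limsup_{t\to\infty}\frac1{t\eta_t^2}\sup_{|x|\ge\varrho t\eta_t}\log\EE|u(t,x)|^p>0\Big\}
\ge\sqrt{K_{\beta,\delta}}\,\big((p-1)\lambda^2\big)^{\frac1{2-\beta}},
\]
where
\[
K_{\beta,\delta}=2\delta(1-\delta)\,c_\beta\,(d/2)^{-\frac{2\beta}{2-\beta}}\big((1-\delta)C_\Lambda\big)^{\frac2{2-\beta}} .
\]
\end{theorem}

\begin{proof}
Let $0<T<t$. Since $Q_t\ge Q_T$, formula \eqref{FK} and the Markov property at time $T$ give $\EE|u(t,x)|^p\ge\EE u^p(t,x)\ge\EE e^{F(B)}$, where $B=(B^1,\dots,B^p)$ and
\[
F(B)=\sum_{j}\log(g_{t-T}*u_0)(x+B^j_T)+\lambda^2\sum_{i<j}Q_T(B^i,B^j).
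\]
Given $\ell>0$, set $k=d/\ell^2$ and let $X^j_s=B^j_s-k\int_0^sX^j_r\,dr$. These are independent centered Gaussian processes with $\EE|X^j_s|^2\le d/(2k)=\ell^2/2$. By Girsanov's theorem and Jensen's inequality,
\[
\log\EE e^{F(B)}\ge\EE F(X)-\frac{k^2}2\sum_j\int_0^T\EE|X^j_s|^2ds\ge\EE F(X)-\frac{p\,d^2T}{4\ell^2}.
\]

Jensen's inequality also bounds both parts of $\EE F(X)$. First, averaging $\log g_{t-T}(y-z)$ over $|z|\le M$ gives
\[
\log(g_{t-T}*u_0)(y)\ge-\frac{|y|^2+M^2}{2(t-T)}-\frac d2\log t-C,
\]
where $C$ depends only on $u_0$, $M$ and $d$. Second, for all $z\ne0$,
\[
\Lambda(z)\ge C_\Lambda\big(|z|^{-\beta}-R^{-2-\beta}|z|^2\big).
\]
The right-hand side is a convex decreasing function of $|z|^2$, and $\EE|X^i_s-X^j_r|^2\le\ell^2$ for $i\ne j$. Hence $\EE\Lambda(X^i_s-X^j_r)\ge C_\Lambda(\ell^{-\beta}-R^{-2-\beta}\ell^2)$. Since $\int_0^T\int_0^T\gamma(s-r)\,ds\,dr=2\int_0^T\Gamma_s\,ds$, we conclude that
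\begin{align}
\frac1p\log\EE|u(t,x)|^p\ge{}&(p-1)\lambda^2C_\Lambda\big(\ell^{-\beta}-R^{-2-\beta}\ell^2\big)\int_0^T\Gamma_s\,ds-\frac{d^2T}{4\ell^2}\notag\\
&-\frac{|x|^2+\ell^2+M^2}{2(t-T)}-\frac d2\log t-C.\label{low}
\end{align}

Take $T=\delta t$, $|x|=\varrho t\eta_t$ and $\ell=b/\eta_t$ with $b>0$. Then $\ell\to0$, and $\int_0^T\Gamma_s\,ds\ge\delta(1-\delta)t\eta_t^{2-\beta}$ because $\Gamma$ is nondecreasing. Divided by $t\eta_t^2$, the right-hand side of \eqref{low} has lower limit at least
\[
\delta\Big(Ab^{-\beta}-\frac{d^2}{4b^2}\Big)-\frac{\varrho^2}{2(1-\delta)},\qquad A=(p-1)\lambda^2(1-\delta)C_\Lambda .
\]
The supremum over $b$ of the bracket is $c_\beta A^{2/(2-\beta)}(d/2)^{-2\beta/(2-\beta)}$, and the theorem follows.
\end{proof}

\begin{remark}\rm
Theorem 3.4 of \cite{HHN} has, in place of $K_{\beta,\delta}$, the constant
\[
C_{\beta,\delta}=2\delta\sqrt{2(1-\delta)}\;c_\beta\;j_\nu^{-\frac{2\beta}{2-\beta}}\big((1-\delta)C_\Lambda\big)^{\frac2{2-\beta}},
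\]
where $j_\nu^2$ is the first Dirichlet eigenvalue of $-\Delta$ in the unit ball. Two slips affect this value. A Jacobian $1/2$ is missing in the computation of $\int_0^t\int_0^t\gamma(s-r)\,ds\,dr$, and the square root of $2(1-\delta)$ is taken twice. After repair, that argument gives $K_{\beta,\delta}$ with $d/2$ replaced by $\sqrt2\,j_\nu$. Heisenberg's inequality $\frac d2\|\psi\|_2^2\le\|x\psi\|_2\|\nabla\psi\|_2$, applied to the first eigenfunction, shows that $j_\nu\ge d/2$. So Theorem \ref{lower} contains the repaired statement, and improves it when $\beta>0$.

We also have, for every $\delta\in(0,1)$,
\begin{equation}\label{half}
\underline\nu(p)\ge\tfrac12\sqrt{C_{\beta,\delta}}\,\big((p-1)\lambda^2\big)^{\frac1{2-\beta}} .
\end{equation}
For $\delta\le4/5$ this follows from $K_{\beta,\delta}/C_{\beta,\delta}\ge\sqrt{(1-\delta)/2}\ge1/4$. For $\delta>4/5$, cut $[-t,3t/2]$ into five intervals of length $t/2$. The Cauchy--Schwarz inequality for the kernel $\gamma$ gives
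\[
t\Gamma_t\le\int_0^{t/2}\int_{-t}^{3t/2}\gamma(s-r)\,dr\,ds\le5\int_0^{t/2}\int_0^{t/2}\gamma(s-r)\,dr\,ds=10\int_0^{t/2}\Gamma_s\,ds .
\]
Thus $\int_0^{t/2}\Gamma_s\,ds\ge\frac t2(1-\delta)\eta_t^{2-\beta}$. Taking $T=t/2$ in \eqref{low} then replaces the factor $2\delta(1-\delta)$ in $K_{\beta,\delta}$ by $1/2$, which yields \eqref{half}.
\end{remark}

The factor $1/2$ in \eqref{half} cannot be replaced by $1$. The next example satisfies the hypotheses of Theorem \ref{lower} with $\beta=0$, $R=0.01$ and $C_\Lambda=0.99$; both kernels are nonnegative definite by P\'olya's criterion. For $\delta=2/5$ the printed constant is $C_{0,\delta}=2\sqrt2\,\delta(1-\delta)^{3/2}C_\Lambda>0.52$.

\begin{proposition}\label{counter}
Let $d=\lambda=1$, $\gamma(s)=(1+|s|)^{-1}$ and $\Lambda(x)=(1-|x|)_+$. Let $u_0$ be supported in $[-L,L]$, with $u_0(0)>0$. Then, with $\beta=0$ and any $\delta\in(0,1)$, we have $\underline\nu(2)\le\sqrt{1/2}$.
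\end{proposition}

\begin{proof}
Here $\eta_t^2\sim\Gamma_t\sim\log t$. Nonnegative definiteness gives $2Q_t(f,f')\le Q_t(f,f)+Q_t(f',f')$. By \eqref{FK},
\[
\big(\EE u^2(t,x)\big)^{1/2}\le\|u_0\|_\infty\,\EE\big[\mathbf 1_{\{|x+B_t|\le L\}}e^{Q_t(B,B)/2}\big].
\]
Let $U$ be the union of the intervals $[k,k+1)$, $k\in\mathbb Z$, such that $B$ spends more than $3$ units of time in $[k-1,k+2)$ up to time $t$. There are at most $t$ such intervals. The integral $\int_0^t\gamma(s-r)\Lambda(B_s-B_r)\,dr$ never exceeds $2\Gamma_t$, and it is at most $3$ when $B_s\notin U$. Hence
\[
\tfrac12Q_t(B,B)\le\tfrac32t+\Gamma_t\int_0^t\mathbf 1_U(B_s)\,ds .
\]
The event $\{\sup_{s\le t}|B_s|>t\log t\}$ contributes at most $2\exp(t\Gamma_t-\frac t2\log^2t)$ to the expectation, which is negligible. Outside this event, $U$ is formed of at most $t$ intervals chosen among $O(t\log t)$. It therefore takes at most $(C\log t)^t=e^{o(t\Gamma_t)}$ values, and it suffices to give a bound that is uniform over these deterministic sets.

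Fix such a set $U$. Let $\phi(y)=\min\{1,\operatorname{dist}(y,U)\}$ and $Y_t=\int_0^t\phi(B_s)\,dB_s$. We have $\int_\RR(1-\phi)\le3t$ and $|\phi'|\le1$, so It\^o's formula for a primitive of $\phi$ gives $|Y_t-B_t|\le4t$. Moreover, $\int_0^t\mathbf 1_U(B_s)\,ds\le t-\langle Y\rangle_t$. With $w=\sqrt{2\Gamma_t}$, both variables $\exp(\pm wY_t-\Gamma_t\langle Y\rangle_t)$ have mean one. Therefore
\[
\EE\Big[\mathbf 1_{\{|x+B_t|\le L\}}e^{\Gamma_t\int_0^t\mathbf 1_U(B_s)ds}\Big]
\le\EE\Big[\mathbf 1_{\{|Y_t|\ge|x|-L-4t\}}e^{\Gamma_t(t-\langle Y\rangle_t)}\Big]
\le2e^{t\Gamma_t-w(|x|-L-4t)} .
\]
For $|x|\ge\varrho t\eta_t$, the last exponent is at most $t\Gamma_t(1-\sqrt2\varrho+o(1))$. The upper limit in the definition of $\underline\nu(2)$ is thus negative whenever $\varrho>\sqrt{1/2}$.
\end{proof}

\begin{remark}\label{dirac}\rm
If $\gamma$ is the Dirac mass, \eqref{FK} holds with $Q_t(f,f')=\int_0^t\Lambda(f_s-f'_s)\,ds$; see \cite{Con}. The proof of Theorem \ref{upper} is unchanged, with $\Gamma_t=1/2$ and $V_j(s,y)=\lambda^2\sum_{i<j}\Lambda(y-B^i_s)$.

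If $d=1$ and $\Lambda$ is the Dirac mass, $Q_t(B^i,B^j)$ in \eqref{FK} is the limit in probability, as $\varepsilon\to0$, of the functionals associated with $\Lambda=g_\varepsilon$; see \cite{HN,HHNT}. Since $g_r*g_\varepsilon\le h(r)=(2\pi r)^{-1/2}$, the bounds obtained from Lemma \ref{one} are uniform in $\varepsilon$. Applied with $2\lambda^2$ in place of $\lambda^2$ and with $\sigma$ large, they give uniform integrability. So $\EE u^p(t,x)$ is the limit of the regularized moments, and \eqref{key} and Theorem \ref{upper} remain valid.
\end{remark}

The explicit estimates at the end of \cite{HHN} follow from the same computations. The upper bound below is smaller than the one given there by a factor $\sqrt2$.

\begin{proposition}
Let $u_0$ have compact support. Assume that either
\begin{itemize}
\item[(i)] $\Lambda(x)=|x|^{-\beta}$ with $0<\beta<2\wedge d$, and $G=\Gamma(\frac{d-\beta}2)\Gamma(1-\frac\beta2)/\Gamma(\frac d2)$, where $\Gamma(\cdot)$ is Euler's function; or
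\item[(ii)] $d=1$, $\Lambda$ is the Dirac mass, and $\beta=G=1$.
\end{itemize}
Define $\bar\upsilon(p)$ like $\bar\nu(p)$, with $\vartheta_t=\Gamma_t^{1/(2-\beta)}$ in place of $\theta_t$. Then
\[
\bar\upsilon(p)\le2\big(G(p-1)\lambda^2\big)^{\frac1{2-\beta}} .
\]
In case (ii), if $u_0(0)>0$ and $\Gamma_t\to\infty$, then also $\underline\nu(p)\ge\pi^{-1/2}\delta^{1/2}(1-\delta)^{3/2}(p-1)\lambda^2$.
\end{proposition}

\begin{proof}
In case (i), $h(r)=\EE|B_r|^{-\beta}=(2r)^{-\beta/2}\Gamma(\frac{d-\beta}2)/\Gamma(\frac d2)$. In case (ii), $h(r)=(2\pi r)^{-1/2}$. In both cases $\Upsilon(\sigma)=\frac G2(2/\sigma)^{2-\beta}$. For $\sigma=b\vartheta_t$ we get
\[
a\Upsilon(\sigma)=G(p-1)\lambda^2(2/b)^{2-\beta},
\]
a constant smaller than $1$ as soon as $b$ exceeds the claimed upper bound. Then \eqref{key} gives $\bar\upsilon(p)\le b$.

For the last assertion, run the proof of Theorem \ref{lower} with $\Lambda=g_\varepsilon$. The variable $X^i_s-X^j_r$ is centered Gaussian with variance at most $\ell^2$, so $\EE g_\varepsilon(X^i_s-X^j_r)\ge(2\pi(\ell^2+\varepsilon))^{-1/2}$. Letting $\varepsilon\to0$ as in Remark \ref{dirac}, we obtain \eqref{low} with $\beta=1$ and $C_\Lambda=(2\pi)^{-1/2}$, and without the term containing $R$. For these values $K_{1,\delta}=\delta(1-\delta)^3/\pi$.
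\end{proof}

\end{document}
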